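\documentclass[12pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\End}{\mathrm{End}}
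\newcommand{\ran}{\operatorname{ran}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\eqdf}{\stackrel{\mathrm{def}}{=}}

\title{Ramanujan sequences of unitary representations of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a free group has a strongly convergent sequence of finite
dimensional unitary representations in which every polynomial, with scalar
or matrix coefficients, eventually has norm \emph{at most} its norm in the
regular representation. Any strongly convergent sequence acquires this
property after a perturbation that tends to zero in operator norm. For
unitary matrices, this answers van Handel's question of whether strong
convergence has a Ramanujan form.

We also prove that no group containing $\F_2\times\Z$ has such a sequence.
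\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a discrete group with left regular representation $\lambda$. If
$P=\sum_g a_g\otimes g\in M_m(\C[G])$ and $\pi$ is a unitary representation
of $G$, put $\pi(P)=\sum_g a_g\otimes\pi(g)$. A sequence
$\{\pi_n:G\to\U(N_n)\}_{n=1}^\infty$ \emph{converges strongly} if
$\|\pi_n(P)\|\to\|\lambda(P)\|$ for all $P\in\C[G]$. We call a strongly
convergent sequence \emph{Ramanujan} if for every $m$ and every
$P\in M_m(\C[G])$ there is $n_0(P)$ such that
\begin{equation}\label{eq:ram}
\|\pi_n(P)\|\le\|\lambda(P)\|\qquad\text{for all }n\ge n_0(P).
\end{equation}
Let $\F=\F_r$ be the free group on $x_1,\ldots,x_r$, with $r\ge2$. For
$P=\sum_i(x_i+x_i^{-1})$, the right hand side of \eqref{eq:ram} is
$2\sqrt{2r-1}$, the bound that defines Ramanujan graphs.

\begin{thm}\label{thm:main}
The group $\F$ has a Ramanujan sequence. In fact, if
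$\{\rho_n:\F\to\U(N_n)\}$ is any strongly convergent sequence, then there is
a Ramanujan sequence $\{\pi_n:\F\to\U(N_n)\}$ with
$\|\pi_n(g)-\rho_n(g)\|\to0$ for all $g\in\F$.
\end{thm}

Strongly convergent sequences for $\F$ were first constructed by Haagerup
and Thorbj\o rnsen \cite{HT}. Independent Haar unitaries give one with
$N_n=n$, by Collins and Male \cite{CM}. Uniformly random permutation
matrices, restricted to the vectors of sum zero, converge strongly in
probability by Bordenave and Collins \cite{BC}. These theorems give
\eqref{eq:ram} up to an additive $o(1)$.

In \cite[\S6]{vH}, van Handel asks whether there is a stronger notion of
strong convergence that generalizes Ramanujan graphs, with the free bound
holding for every polynomial $P$ for matrices that do not depend on $P$. He
also poses the weaker question in which the matrices may depend on $P$.
Theorem \ref{thm:main} answers both for unitary matrices. It does not
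produce permutation matrices, which are the case relevant to graphs; see
Problem \ref{prob:perm}.

\begin{cor}\label{cor:main}\
\begin{enumerate}
\item If $\{\pi_n\}$ is a Ramanujan sequence for $\F$ and
$P\in M_m(\C[\F])$ is self-adjoint, then
$\spec\pi_n(P)\subset\spec\lambda(P)$ for all large $n$.
\item Every group that contains $\F$ with finite index, for example
$\mathrm{SL}_2(\Z)$, has a Ramanujan sequence.
\end{enumerate}
\end{cor}

The order of the quantifiers in \eqref{eq:ram} cannot be improved, even for
scalar polynomials of bounded degree.

\begin{prop}\label{prop:nonuniform}
For every non-zero finite dimensional unitary representation $\pi$ of $\F$
there is $P\in\C[\F]$ of degree at most $2$ with $\|\pi(P)\|>\|\lambda(P)\|$.
\end{prop}

A small amount of commutativity destroys the phenomenon.

\begin{thm}\label{thm:negative}
Suppose that $G$ contains $\F_2\times\Z$. For every strongly convergent
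sequence $\{\pi_n\}$ of representations of $G$, there is $P\in\C[G]$ with
$\|\pi_n(P)\|>\|\lambda(P)\|$ for infinitely many $n$.
\end{thm}

Every right-angled Artin group has a strongly convergent sequence, by Magee
and Thomas \cite{MT}. Such a group contains $\F_2\times\Z$ unless it is a
free product of free abelian groups. Outside that case, Theorem
\ref{thm:negative} shows that no such sequence is Ramanujan.

\begin{rem}\label{rem:countable}
Given a \emph{countable} list of polynomials, $\F_2\times\Z$ does have a
strongly convergent sequence that satisfies \eqref{eq:ram} on the list. Take
$\bigoplus_{\zeta^j=1}\pi_{n(j)}\otimes\zeta$, where $\pi_n$ comes from
Theorem \ref{thm:main} and $n(j)$ grows fast enough. So Theorem
\ref{thm:main} is not a formal consequence of a result about one polynomial
at a time.
\end{rem}

The closest earlier results with no error term concern adjacency operators.
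\begin{itemize}
\item Ramanujan graphs were constructed by Lubotzky, Phillips and Sarnak
\cite{LPS} and by Margulis \cite{Mar}.
\item Marcus, Spielman and Srivastava \cite{MSS} found bipartite Ramanujan
graphs of every degree. Their method of interlacing families gives one-sided
bounds for coverings of any graph (Hall, Puder and Sawin \cite{HPS}) and for
quotients of additive product graphs (Mohanty and O'Donnell \cite{MO}).
\item Huang, McKenzie and Yau \cite{HMY} proved that a large random regular
graph is Ramanujan with probability bounded away from zero.
\end{itemize}
Our method is different. It passes through sequences of representations that
beat the bound $2\sqrt{2r-1}$ by a fixed amount. For permutation
representations the Alon--Boppana bound \cite{Nil} forbids this, and we
leave the following open.

\begin{problem}\label{prob:perm}
Does $\F$ have a Ramanujan sequence made of permutation representations,
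restricted to the vectors of sum zero?
\end{problem}

\subsection{The deformation}\label{sec:deformation}

Let $S=\{x_1^{\pm1},\ldots,x_r^{\pm1}\}$ and write $\bar s=s^{-1}$. For
$0\le\kappa<1$ let
\[
\CC(m,\kappa)\eqdf\{\,c=(c_s)_{s\in S}\ :\ c_s\in M_m(\C),\ c_{\bar s}=c_s^*,\
\|c_s\|\le\kappa\,\}.
\]
For such $c$ put $d_s=(1-c_sc_s^*)^{-1}$ and define the \emph{Bethe
operator}
\begin{equation}\label{eq:bethe}
H_c\eqdf\sum_{s\in S}\big(d_s\otimes1-d_sc_s\otimes s\big)-(2r-1)\ \in
M_m(\C[\F]).
\end{equation}
It is self-adjoint because $c_s^*d_s=d_{\bar s}c_{\bar s}$, and we will see
that $\lambda(H_c)\ge0$. When $m=1$ and all $c_s=(2r-1)^{-1/2}$, it is a
positive multiple of $2\sqrt{2r-1}-\sum_s s$, so $\lambda(H_c)$ need not be
invertible.

Let $h=(h_1,\ldots,h_r)$ be a tuple of skew-adjoint elements of $\C[\F]$.
Any unitary representation $\pi$ of $\F$ can be deformed along $h$ by
setting
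\[
\pi^{\e}(x_i)\eqdf\exp(\e\,\pi(h_i))\,\pi(x_i).
\]
Theorem \ref{thm:main} is deduced from the following result, which involves
only the regular representation.

\begin{thm}\label{thm:deform}
For every $m\ge1$ and $\kappa<1$ there is a skew-adjoint tuple $h$ such
that, for all sufficiently small $\e>0$, the operator $\lambda^\e(H_c)$ is
positive and invertible for every $c\in\CC(m,\kappa)$.
\end{thm}

\subsection{Overview of the proof}

Strong convergence preserves strict operator inequalities, but
\eqref{eq:ram} is an inequality with no room to spare. The plan is to create
room by deforming $\lambda$ inside its own $C^*$-algebra, and only then to
pass to matrices.

There are two difficulties. Some inequalities cannot be made strict by any
deformation: $2-x_1-x_1^{-1}\ge0$ is an example. Also, there are uncountably
many polynomials, and a deformation that helps one of them may harm another.
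Proposition \ref{prop:nonuniform} shows that the polynomials of a given
degree cannot all be handled at once.

In \S\ref{sec:reduction} we deal with the first difficulty. Every inequality
that holds in $\lambda$ follows, in all representations, from an inequality
$H_c\ge0$. This discards the part that is true for algebraic reasons, and
leaves the increasing union of the compact sets $\CC(m,\kappa)$. The tools
are linearization and the recursion for the Green function of a tree. Both
are familiar from work on free operators \cite{Pis,FS,Leh,HT,BC}. Operators
of the form \eqref{eq:bethe} appear in weighted Ihara--Bass formulas
\cite{WF,BC}.

In \S\ref{sec:ground} we study the states that vanish on $\lambda(H_c)$.
Such a state extends to a Cuntz--Krieger algebra, where it is governed by a
fixed point $X$ of a completely positive map on matrices. This is the
structure of the multiplicative representations of Kuhn and Steger
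\cite{KS}. For each cyclically reduced word $w$ we find a direction of
deformation in which the energy of the state changes at an explicit rate
$D_{c,X}(w)$. This rate is the derivative of a character of a quiver
representation.

The second difficulty is then to find one linear combination of words on
which all of the $D_{c,X}$ are positive. We do this in \S\ref{sec:key}. The
fixed point equation puts the quiver representation on a hypersurface, and
the condition $\kappa<1$ forces the derivative to cross that hypersurface in
a definite direction. The equation of the hypersurface is a polynomial in
traces, whereas we may only use linear combinations of traces. Razmyslov's
trace absorption identity from the theory of polynomial identities (see
\cite[\S1.4]{Row}) converts one into the other, one dimension at a time.

Theorem \ref{thm:main} is proved in \S\ref{sec:proof}. Theorem
\ref{thm:negative} is proved in \S\ref{sec:negative} by a Baire category
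argument.

\subsection{Notation}

We write $\Tr$ for the unnormalized trace, $\tau$ for the canonical trace on
the group von Neumann algebra of $\F$, and $\T$ for the unit circle. Inner
products are linear in the first variable. For a Hermitian matrix $A$ and
$f\in\C^m\otimes\HH$ we write $A[f]=\langle(A\otimes1)f,f\rangle$. For a
$2\times2$ block matrix $E$, the expression $E[f,f']$ is defined in the same
way. If $w=s_1\cdots s_\ell$ is reduced, then $c_w=c_{s_1}\cdots
c_{s_\ell}$. Cyclically reduced words are always non-empty, and their
letters are indexed cyclically. The \emph{tree} has vertex set $\F$ and
edges $\{g,sg\}$, and $(\lambda(s)f)(g)=f(\bar sg)$.

\section{Reduction to Bethe operators}\label{sec:reduction}

The goal of \S\ref{sec:reduction} is the following proposition.

\begin{prop}\label{prop:reduction}
Let $Q$ be a self-adjoint matrix over $\C[\F]$ with $\lambda(Q)\ge0$. There
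are $m\ge1$, $\kappa<1$ and $c\in\CC(m,\kappa)$ such that every unitary
representation $\pi$ with $\pi(H_c)\ge0$ satisfies $\pi(Q)\ge0$.
\end{prop}

We use the identity
\[
\begin{pmatrix}1&c_s\\c_s^*&1\end{pmatrix}^{-1}
=\begin{pmatrix}d_s&-d_sc_s\\-c_s^*d_s&d_{\bar s}\end{pmatrix}.
\]
It shows that for every unitary representation $\pi$ and every vector $f$,
\begin{equation}\label{eq:form}
\langle\pi(H_c)f,f\rangle=\sum_{i=1}^r
\begin{pmatrix}1&c_{x_i}\\c_{x_i}^*&1\end{pmatrix}^{-1}[f,\pi(x_i)f]
-(2r-1)\|f\|^2.
\end{equation}

\begin{lem}\label{lem:linear}
For every self-adjoint matrix $Q$ over $\C[\F]$ there is a self-adjoint
matrix $L$ over $\C[\F]$ of degree at most $1$ such that, for all unitary
$\pi$, we have $\pi(Q)\ge0$ if and only if $\pi(L)\ge0$.
\end{lem}

\begin{proof}
Suppose $Q$ has degree at most $2k$, and let $B$ be the ball of radius $k$
in $\F$. Write $Q=\sum_{g,g'\in B}A_{g,g'}\otimes g^{-1}g'$ with
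$A=(A_{g,g'})$ a Hermitian block matrix. Let $R$ be the product of
$(\|A\|-A)^{1/2}$ with the column $(1\otimes g)_{g\in B}$. Then
$Q=\|A\||B|-R^*R$. So $\pi(Q)\ge0$ if and only if $\pi$ is positive on
$\left(\begin{smallmatrix}\|A\||B|&R^*\\R&1\end{smallmatrix}\right)$, which
has degree at most $k$. Now iterate.
\end{proof}

\begin{lem}\label{lem:green}
Let $L=a_0\otimes1+\sum_sa_s\otimes s$ be self-adjoint, with $\lambda(L)$
positive and invertible. Let $\gamma_w$, $w\in\F$, be the Fourier
coefficients of $\lambda(L)^{-1}$, and put
\[
Z=\gamma_1^{-1},\qquad
E_i=\begin{pmatrix}\gamma_1&\gamma_{x_i}\\\gamma_{x_i}^*&\gamma_1\end{pmatrix}^{-1}.
\]
Then for all unitary $\pi$ and all $f$,
\begin{equation}\label{eq:LZE}
\langle\pi(L)f,f\rangle=\sum_{i=1}^rE_i[f,\pi(x_i)f]-(2r-1)Z[f].
\end{equation}
\end{lem}

\begin{proof}
The matrices being inverted are the compressions of $\lambda(L)^{-1}$ to a
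vertex and to an edge of the tree, so they are positive definite. Replacing
$L$ by $Z^{-1/2}LZ^{-1/2}$, we may assume $\gamma_1=1$. Put $c_s=\gamma_s$.
Then $c_{\bar s}=c_s^*$ and $\|c_s\|<1$. By \eqref{eq:form} it suffices to
prove $L=H_c$.

For $v\in\C^m$, the function $f(w)=\gamma_wv$ is the $\ell^2$ solution of
$\lambda(L)f=v\delta_1$. Let $w=sw'$ be reduced, and consider the branch of
the tree that the edge $\{w',w\}$ separates from $1$. The compression of
$\lambda(L)$ to this branch is invertible, and it sends the restriction of
$f$ to $-a_sf(w')\delta_w$. Up to right translation, this compression depends
only on $s$. Hence $\gamma_w=C_s\gamma_{w'}$ for a matrix $C_s$ that depends
only on $s$. Taking $w'=1$ gives $C_s=c_s$, so $\gamma_w=c_w$ for all $w$.

The Fourier coefficient of $\lambda(H_c)\lambda(L)^{-1}$ at $w$ is therefore
\[
\sum_{s\in S}d_s(c_w-c_sc_{\bar sw})-(2r-1)c_w .
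\]
The summand indexed by $s$ is $0$ if $w$ begins with $s$, and is $c_w$
otherwise. So the coefficient is $1$ for $w=1$ and $0$ for $w\ne1$. Thus
$H_c=L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reduction}]
By Lemma \ref{lem:linear} we may assume that $Q=L$ has degree at most $1$.
Apply Lemma \ref{lem:green} to $L+\e$ to get $Z^\e$ and $E_i^\e$. These are
inverses of compressions of $(\lambda(L)+\e)^{-1}$. As $\e\downarrow0$ they
decrease to limits $Z\ge0$ and $E_i\ge0$, and \eqref{eq:LZE} holds for $L$
with these limits. Moreover
\begin{equation}\label{eq:marginal}
\inf_vE_i[u,v]=\inf_vE_i[v,u]=Z[u].
\end{equation}
Indeed, for $\e>0$ this is the Schur complement formula, and infima commute
with decreasing limits.

If $Z=0$, then $\pi(L)\ge0$ for all $\pi$ by \eqref{eq:LZE}, and any $c$ will
do. Otherwise let $V=(\ker Z)^\perp$, and for $u,v\in V$ put
\[
\tilde E_i[u,v]=\inf_{u',v'\in\ker Z}E_i[u+u',v+v'].
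\]
This is a positive semidefinite form on $V\oplus V$, and it satisfies
\eqref{eq:marginal} with $\tilde Z=Z|_V$. In particular
$\tilde E_i\ge\frac12(\tilde Z\oplus\tilde Z)$ is invertible. By
\eqref{eq:marginal}, both diagonal blocks of $\tilde E_i^{-1}$ equal
$\tilde Z^{-1}$. Hence
\[
(\tilde Z^{1/2}\oplus\tilde Z^{1/2})\,\tilde E_i^{-1}\,
(\tilde Z^{1/2}\oplus\tilde Z^{1/2})
=\begin{pmatrix}1&c_{x_i}\\c_{x_i}^*&1\end{pmatrix}
\]
for some $c_{x_i}\in\End(V)$ with $\|c_{x_i}\|<1$. Let $\tilde f$ be the
component of $f$ in $V\otimes\HH$. Then
$E_i[f,\pi(x_i)f]\ge\tilde E_i[\tilde f,\pi(x_i)\tilde f]$ and
$Z[f]=\tilde Z[\tilde f]$. Comparing \eqref{eq:LZE} with \eqref{eq:form}
gives
\[
\langle\pi(L)f,f\rangle\ge
\langle\pi(H_c)\tilde Z^{1/2}\tilde f,\tilde Z^{1/2}\tilde f\rangle.\qedhere
\]
\end{proof}

\section{Ground states}\label{sec:ground}

In \S\ref{sec:ground} we fix $c\in\CC(m,\kappa)$ and identify $g\in\F$ with
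$\lambda(g)$.

\subsection{The Cuntz--Krieger algebra}

Fix an end of the tree. The \emph{parent} of a vertex is its neighbor in the
direction of that end. Let $p_s$ be the projection of $\ell^2(\F)$ onto the
span of the vertices $g$ whose parent is $\bar sg$. Every vertex has one
parent, and exactly one endpoint of each edge is the parent of the other.
Hence
\begin{equation}\label{eq:CK}
\sum_{s\in S}p_s=1,\qquad p_ss=s(1-p_{\bar s}).
\end{equation}
Let $\OO$ be the $C^*$-algebra generated by $C^*_{\red}(\F)$ and the $p_s$.
The partial isometries $p_ss$ satisfy the Cuntz--Krieger relations, as in
Spielberg \cite{Spi}. We only use \eqref{eq:CK}.

\begin{lem}\label{lem:square}
We have $\lambda(H_c)=\sum_{s\in S}(1-c_s\otimes s)^*(d_s\otimes p_s)
(1-c_s\otimes s)$. In particular $\lambda(H_c)\ge0$.
\end{lem}

\begin{proof}
For $\pi=\lambda$, the first term of \eqref{eq:form} is a sum over the edges
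of the tree. Consider the edge from $g$ to its parent $\bar sg$, and put
$u=f(g)$ and $v=f(\bar sg)$. As $d_{\bar s}=1+c_s^*d_sc_s$, this edge
contributes $d_s[u-c_sv]+\|v\|^2$. Each vertex is the parent of $2r-1$
others, so the terms $\|v\|^2$ cancel the second term of \eqref{eq:form}.
\end{proof}

A \emph{ground state} for $c$ is a state $\varphi$ on $M_m(\C)\otimes\OO$
with $\varphi(\lambda(H_c))=0$. Its GNS space has the form $\C^m\otimes\HH$.
Let $\xi$ be the cyclic vector. By Lemma \ref{lem:square},
\begin{equation}\label{eq:ground}
(1\otimes p_s)\xi=(c_s\otimes p_ss)\xi\qquad(s\in S).
\end{equation}
Define $\Phi:\OO\to M_m(\C)$ by $\Tr(b\,\Phi(a))=\varphi(b\otimes a)$, and
let $X_s\eqdf\Phi(p_s)$. Then $X_s\ge0$ and $\sum_s\Tr X_s=1$. Substituting
\eqref{eq:ground} on either side of the inner product gives two rules:
\begin{equation}\label{eq:rules}
a=ap_s\ \Longrightarrow\ \Phi(a)=c_s\Phi(as),\qquad\quad
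a=p_sa\ \Longrightarrow\ \Phi(a)=\Phi(\bar sa)c_{\bar s}.
\end{equation}
Applying both rules to $a=p_s$, and using $\bar sp_ss=1-p_{\bar s}$, we find
\begin{equation}\label{eq:fixed}
X_s=c_s\Big(\sum_{t\ne\bar s}X_t\Big)c_s^*\qquad(s\in S).
\end{equation}

\subsection{The first variation}

For any $h\in\C[\F]^r$ put
\[
\partial_hH_c\eqdf\sum_{i=1}^r\big(-d_{x_i}c_{x_i}\otimes h_ix_i
+d_{\bar x_i}c_{\bar x_i}\otimes\bar x_ih_i\big).
\]
This is linear in $h$, and $(\partial_hH_c)^*=\partial_{-h^*}H_c$. If $h$ is
skew-adjoint then
\begin{equation}\label{eq:taylor}
\lambda^\e(H_c)=\lambda(H_c)+\e\lambda(\partial_hH_c)+O(\e^2),
\end{equation}
uniformly for $c\in\CC(m,\kappa)$.

Let $X=(X_s)$ be a tuple of matrices. For $t\ne\bar s$, and for a cyclically
reduced word $w=w_1\cdots w_\ell$, define
\begin{equation}\label{eq:D}
V_{s,t}\eqdf\sum_{u\notin\{\bar s,t\}}X_u,\qquad
D_{c,X}(w)\eqdf\sum_{j=1}^\ell\Tr\big(c_{w_1}\cdots c_{w_j}
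V_{w_j,w_{j+1}}c_{w_{j+1}}\cdots c_{w_\ell}\big).
\end{equation}
Here the product to the right of $V$ is empty when $j=\ell$.

\begin{lem}\label{lem:variation}
For every cyclically reduced word $w$ there is $h(w)\in\C[\F]^r$, depending
only on $w$, such that $\varphi(\partial_{h(w)}H_c)=D_{c,X}(w)$ for every $c$
and every ground state $\varphi$ for $c$, where $X_s=\Phi(p_s)$.
\end{lem}

\begin{proof}
Let $g=w^{-1}=g_1\cdots g_\ell$ and $t=g_1$. If $t=x_i$, take $h_i=g$. If
$t=\bar x_i$, take $h_i=-x_ig\bar x_i$. Let the other entries of $h=h(w)$ be
zero. In both cases
\[
\partial_hH_c=-d_tc_t\otimes gt+c_t^*d_t\otimes\bar tg.
\]

\emph{Step 1: $\varphi(\partial_hH_c)=\varphi(1\otimes[p_t,g])$.} We omit
tensor signs and, in this step, write $c=c_t$ and $d=d_t$. Put
$\alpha=(1-p_t)\xi$ and $\beta=p_tt\xi$. By \eqref{eq:ground} for $t$ we have
$p_t\xi=c\beta$. By \eqref{eq:ground} for $\bar t$ and \eqref{eq:CK} we have
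$(1-p_t)t\xi=tp_{\bar t}\xi=c^*\alpha$. So $\xi=\alpha+c\beta$ and
$t\xi=c^*\alpha+\beta$, and
\[
\varphi(\partial_hH_c)=\langle c^*dg(\alpha+c\beta),c^*\alpha+\beta\rangle
-\langle dcg(c^*\alpha+\beta),\alpha+c\beta\rangle .
\]
On expanding, the terms that pair $\alpha$ with $\alpha$ cancel, as do those
that pair $\beta$ with $\beta$. Since $d(1-cc^*)=1$, what remains is
\[
\langle g\alpha,c\beta\rangle-\langle gc\beta,\alpha\rangle
=\varphi\big(p_tg(1-p_t)-(1-p_t)gp_t\big)=\varphi([p_t,g]).
\]

\emph{Step 2: evaluating the commutator.} Put
$q_j=1-p_{\bar g_j}-p_{g_{j+1}}$, which is a projection because $g$ is
cyclically reduced. By \eqref{eq:CK} the following sum telescopes:
\[
[p_{g_1},g]=\sum_{j=1}^\ell g_1\cdots g_j\,q_j\,g_{j+1}\cdots g_\ell .
\]
As $q_j\le1-p_{\bar g_j}$ and $g$ is reduced, \eqref{eq:CK} shows inductively
that $g_k\cdots g_jq_j$ has range in that of $p_{g_k}$ for $k\le j$.
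Similarly, $q_jg_{j+1}\cdots g_k$ is unchanged by right multiplication by
$p_{\bar g_k}$ for $j<k\le\ell$. So the rules \eqref{eq:rules} remove the
letters one at a time, giving
\[
\Phi(g_1\cdots g_jq_jg_{j+1}\cdots g_\ell)
=c_{\bar g_\ell}\cdots c_{\bar g_{j+1}}\,\Phi(q_j)\,
c_{\bar g_j}\cdots c_{\bar g_1}.
\]
Here $\Phi(q_j)=V_{\bar g_{j+1},\bar g_j}$ and
$w=\bar g_\ell\cdots\bar g_1$. Taking traces and summing over $j$ gives
$D_{c,X}(w)$.
\end{proof}

\section{A key proposition}\label{sec:key}

Fix $m$ and $\kappa<1$. Let $\K$ be the set of pairs $z=(c,X)$ such that
$c\in\CC(m,\kappa)$, the $X_s$ are positive semidefinite, $\sum_s\Tr X_s=1$,
and \eqref{eq:fixed} holds. This set is compact, and $z\mapsto D_z(w)$ is
continuous for each $w$.

\begin{prop}[Key]\label{prop:key}
There are finitely many cyclically reduced words $w$ and scalars $\beta_w$
such that $\re\sum_w\beta_wD_z(w)>0$ for all $z\in\K$.
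\end{prop}

\subsection{A cubic inequality}

Given $X$, put $Y_s\eqdf\sum_{u\ne s}X_u$. Then \eqref{eq:fixed} says that
\begin{equation}\label{eq:XY}
X_s=c_sY_{\bar s}c_s^*,\qquad\text{or equivalently}\qquad
X_{\bar s}=c_s^*Y_sc_s .
\end{equation}

\begin{lem}\label{lem:cubic}
Let $X\neq0$ be a positive semidefinite solution of \eqref{eq:fixed}. Then
\[
\sum_s\Tr(X_sY_s)>0\qquad\text{and}\qquad
\Gamma\eqdf\sum_{s,u,t\ \mathrm{distinct}}\Tr(X_sX_uX_t)>0.
\]
\end{lem}

\begin{proof}
Suppose $\Tr(X_sY_s)=0$ for all $s$. Then the $X_s$ have mutually orthogonal
ranges, so $\|Y_{\bar s}\|\le\max_u\|X_u\|$. Now \eqref{eq:XY} gives
$\max_u\|X_u\|\le\kappa^2\max_u\|X_u\|$, a contradiction. This proves the
first inequality.

Expanding $Y_s^2$ shows that
$\Gamma=\sum_s\Tr(X_sY_s^2)-\sum_s\Tr(Y_sX_s^2)$. By \eqref{eq:XY},
\[
\Tr(Y_sX_s^2)=\Tr(c_s^*Y_sc_s\,Y_{\bar s}\,c_s^*c_s\,Y_{\bar s})
=\Tr(X_{\bar s}Y_{\bar s}c_{\bar s}c_{\bar s}^*Y_{\bar s}).
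\]
Therefore
\[
\Gamma=\sum_s\Tr\big(X_sY_s(1-c_sc_s^*)Y_s\big)
\ge(1-\kappa^2)\sum_s\Tr(Y_sX_sY_s).
\]
The last sum is positive, because $X_sY_s\ne0$ for some $s$.
\end{proof}

\subsection{Decomposition into pieces}

Consider the quiver with vertex set $S$ and one arrow $[s,t]$ from $t$ to $s$
whenever $t\ne\bar s$. Let $\PP$ be its path algebra over $\C$, including the
vertex idempotents. A \emph{representation} $\sigma$ consists of finite
dimensional inner product spaces $N_s$ and arbitrary linear maps
$\sigma_{s,t}:N_t\to N_s$, one for each arrow. It makes $N=\bigoplus_sN_s$ a
$\PP$-module, and its \emph{dimension} is $\dim N$.

For $a\in\PP$ put $\tr_a(\sigma)=\Tr\,\sigma(a)$. We identify a cyclically
reduced word $w$ with the closed path
$[w_1,w_2][w_2,w_3]\cdots[w_\ell,w_1]$. Every closed path of positive length
arises this way, and paths that are not closed have trace zero. So
\begin{equation}\label{eq:tra}
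\tr_a(\sigma)=\sum_s\alpha_s\dim N_s+\sum_w\alpha_w\tr_w(\sigma),
\end{equation}
where the $\alpha_s$ and $\alpha_w$ are coefficients of $a$. We put
$D_z(a)\eqdf\sum_w\alpha_wD_z(w)$.

Let $\dot\sigma$ be a second family of maps between the same spaces. For a
polynomial function $f$ of representations we write
$\dot f=\frac{d}{d\e}f(\sigma+\e\dot\sigma)|_{\e=0}$. We also define an
operator on $\bigoplus_s\End(N_s)$ by
\[
(T_\e A)_s\eqdf\sum_{t\ne\bar s}(\sigma_{s,t}+\e\dot\sigma_{s,t})\,A_t\,
\sigma_{s,t}^*.
\]
Summing over cyclically reduced words of length $\ell$, we have
\begin{equation}\label{eq:traceT}
\Tr(T_\e^\ell)=\sum_{|w|=\ell}\tr_w(\sigma+\e\dot\sigma)\,
\overline{\tr_w(\sigma)}.
\end{equation}

\begin{defn}
A \emph{piece} is a pair $(\sigma,\dot\sigma)$ with $N\ne0$ such that
\begin{description}
\item[P1] $\sigma(\PP)=\End(N)$.
\item[P2] $\tr_{w^{-1}}(\sigma)=\overline{\tr_w(\sigma)}$ for all cyclically
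reduced $w$.
\item[P3] $\det(1-T_0)=0$ and $\frac{d}{d\e}\det(1-T_\e)|_{\e=0}<0$.
\end{description}
\end{defn}

\begin{lem}\label{lem:pieces}
For each $z\in\K$ there is a finite non-empty list of pieces, each of
dimension at most $2rm$, such that for all $a\in\PP$ the number $D_z(a)$ is
the sum of $\dot\tr_a$ over the list.
\end{lem}

\begin{proof}
Let $z=(c,X)$, and let $T_c$ be the map given by the right hand side of
\eqref{eq:fixed}. The positive semidefinite fixed points of $T_c$ form a
closed pointed cone in a finite dimensional space, and $D_{c,X}$ is linear in
$X$. So it suffices to construct one piece when $X$ spans an extreme ray of
this cone. We drop the normalization of $X$.

Put $R_s=\ran X_s$ and $K_s=\ker Y_s$. By \eqref{eq:XY},
$R_s=c_s(\ran Y_{\bar s})$. Let $t\ne\bar s$. Then:
\begin{itemize}
\item $c_sR_t\subset R_s$, because $X_t\le Y_{\bar s}$.
\item $c_sK_t\subset K_s$, because $c_s^*Y_sc_s=X_{\bar s}\le Y_t$.
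\item $c_sV_{s,t}$ maps $\C^m$ into $R_s$ and vanishes on $K_t$, because
$V_{s,t}\le Y_{\bar s}$ and $V_{s,t}\le Y_t$.
\end{itemize}
Let $N_s=R_s/(R_s\cap K_s)$, with quotient map $\varpi_s$ and quotient inner
product. Let $\sigma_{s,t}$ and $\dot\sigma_{s,t}$ be the maps induced by
$c_s$ and $c_sV_{s,t}$. Each product in \eqref{eq:D} maps $\C^m$ into
$R_{w_1}$ and vanishes on $K_{w_1}$, so its trace can be computed on
$N_{w_1}$. Hence $D_{c,X}(w)=\dot\tr_w$, and by \eqref{eq:tra} the same holds
for all $a\in\PP$. By Lemma \ref{lem:cubic}, $N\ne0$.

For a tuple $A$ with $A_s$ supported on $R_s$, put
$\hat A_s=\varpi_sA_s\varpi_s^*$. Then $T_0\hat A=\widehat{T_cA}$. In
particular $\hat X$ is a positive definite fixed point of the positive map
$T_0$, so the powers of $T_0$ are bounded. The formula
$y(\hat A)=\sum_s\Tr(Y_sA_s)$ defines a linear functional, which is positive
on non-zero positive semidefinite tuples. It is $T_0$-invariant, since by
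\eqref{eq:XY}
\[
\sum_s\Tr\big(Y_s(T_cA)_s\big)=\sum_s\sum_{t\ne\bar s}\Tr(X_{\bar s}A_t)
=\sum_t\Tr(Y_tA_t).
\]

\emph{Claim. The fixed points of $T_0$ are the multiples of $\hat X$.} By
taking Hermitian parts and adding multiples of $\hat X$, it is enough to
treat a positive semidefinite fixed point. Write it as $\hat A$, with
$0\le A\le CX$ for some constant $C$. The Ces\`aro averages of the $T_c^jA$
lie between $0$ and $CX$. Any limit point $A'$ is fixed by $T_c$ and
satisfies $\widehat{A'}=\hat A$. Since $X$ is extreme, $A'$ is a multiple of
$X$. This proves the claim.

We now check the three properties. For \textbf{P1} and \textbf{P3} we use
standard Perron--Frobenius arguments, as in \cite{EHK}.

\textbf{P1.} Let $N'$ be a non-zero submodule, and take a limit point of the
Ces\`aro averages of $T_0^j$ applied to the projection onto $N'$. This is a
fixed point supported on $N'$. It is non-zero because $y$ is invariant. By
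the claim $N'=N$. Now \textbf{P1} follows from Burnside's theorem.

\textbf{P2.} Let $v=c_sa\in R_s$ and $v'=c_{\bar s}b\in R_{\bar s}$, where
$a\in\ran Y_{\bar s}$ and $b\in\ran Y_s$. Put
\[
(v,v')_s\eqdf\langle c_sa,b\rangle=\langle v,b\rangle=\langle a,v'\rangle .
\]
The last two expressions show that this is well defined, and that its left
and right radicals are $R_s\cap K_s$ and $R_{\bar s}\cap K_{\bar s}$. So it
is a perfect sesquilinear pairing of $N_s$ with $N_{\bar s}$. If
$t\ne\bar s$, $v\in R_t$ and $v'\in R_{\bar s}$, then
\[
(c_sv,v')_s=\langle v,v'\rangle=(v,c_{\bar t}v')_t .
\]
Thus $\sigma_{s,t}$ is adjoint to $\sigma_{\bar t,\bar s}$ for these
pairings. The adjoint of $\sigma(w)$ is therefore the image of a cyclic
rotation of $w^{-1}$, which gives \textbf{P2}.

\textbf{P3.} By the claim and the boundedness of powers, $1$ is an
algebraically simple eigenvalue of $T_0$. Its right and left eigenvectors are
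$\hat X$ and $y$. So it extends to an eigenvalue $\mu(\e)$ of $T_\e$ with
\[
\mu'(0)=\frac{\sum_s\sum_{t\ne\bar s}\Tr(Y_sc_sV_{s,t}X_tc_s^*)}
{\sum_s\Tr(Y_sX_s)}=\frac{\Gamma}{\sum_s\Tr(Y_sX_s)}>0 .
\]
We used \eqref{eq:XY} for the second equality and Lemma \ref{lem:cubic} for
the inequality. The other eigenvalues $\nu$ of $T_0$ lie in the closed unit
disc and differ from $1$. They are symmetric under complex conjugation,
because $T_0$ preserves Hermitian tuples. Hence $\prod_\nu(1-\nu)>0$, and the
derivative of $\det(1-T_\e)$ at $0$ is $-\mu'(0)\prod_\nu(1-\nu)<0$.
\end{proof}

\subsection{Trace absorption}

For $k\ge1$ let $I_k\subset\PP$ be the linear span of the values of the
Capelli polynomial
\[
C(u_1,\ldots,u_{k^2};v_0,\ldots,v_{k^2})=\sum_{\theta\in S_{k^2}}
\mathrm{sgn}(\theta)\,v_0u_{\theta(1)}v_1\cdots u_{\theta(k^2)}v_{k^2},
\qquad u_j,v_j\in\PP .
\]
The next lemma is classical \cite[\S1.4]{Row}. We include its short proof.

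\begin{lem}\label{lem:capelli}\
\begin{enumerate}
\item If $a\in I_k$, then $\tr_a=0$ on all representations of dimension less
than $k$.
\item If $\sigma$ has dimension $k$ and satisfies \textup{\textbf{P1}}, then
$\tr_a(\sigma)\ne0$ for some $a\in I_k$.
\item If $a\in I_k$ and $f$ is a polynomial in the functions $\tr_b$,
$b\in\PP$, then there is $a'\in I_k$ with $\tr_{a'}=f\cdot\tr_a$ on all
representations of dimension $k$.
\end{enumerate}
\end{lem}

\begin{proof}
The polynomial $C$ is multilinear and alternating in the $k^2$ variables
$u_j$. This gives Part 1.

For Part 2, choose the $\sigma(u_j)$ to be the $k^2$ matrix units
$e_{i_j,l_j}$. Choose $\sigma(v_0)=e_{1,i_1}$, $\sigma(v_j)=e_{l_j,i_{j+1}}$
for $0<j<k^2$, and $\sigma(v_{k^2})=e_{l_{k^2},1}$. Only the identity
permutation contributes, and $\sigma(C)=e_{1,1}$.

For Part 3 it suffices to treat $f=\tr_b$ and $a=C(u;v)$. Left multiplication
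by $\sigma(b)$ on the $k^2$-dimensional space $\End(N)$ has trace
$k\,\tr_b(\sigma)$. An alternating form of top degree is a multiple of the
determinant. Hence $a'=\frac1k\sum_jC(u_1,\ldots,bu_j,\ldots,u_{k^2};v)$
works.
\end{proof}

\begin{lem}\label{lem:positive}
Given a piece of dimension $k$, there is $b\in I_k$ such that $\dot\tr_b>0$
at that piece and $\dot\tr_b\ge0$ at every piece of dimension $k$.
\end{lem}

\begin{proof}
By Newton's identities there is a polynomial $\Delta$ with
$\det(1-M)=\Delta(\Tr M,\ldots,\Tr M^{k^2})$ for all matrices $M$ of size at
most $k^2$. Define
\[
t_\ell=\sum_{|w|=\ell}\tr_w\,\tr_{w^{-1}},\qquad p=\Delta(t_1,\ldots,t_{k^2}),
\]
where the sum is over cyclically reduced words. Consider any piece of
dimension $k$. By \textbf{P2}, \eqref{eq:traceT}, and the symmetry
$w\leftrightarrow w^{-1}$,
\[
t_\ell(\sigma)=\Tr(T_0^\ell),\qquad
\dot t_\ell=2\sum_{|w|=\ell}\dot\tr_w\,\overline{\tr_w(\sigma)}
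=2\,\frac{d}{d\e}\Tr(T_\e^\ell)\Big|_{\e=0}.
\]
By \textbf{P3} and the chain rule, $p(\sigma)=0$ and $\dot p<0$.

Choose $a\in I_k$ with $\tr_a\ne0$ at the given piece. By \eqref{eq:tra} and
\textbf{P2}, there is $a^\vee\in\PP$ with
$\tr_{a^\vee}(\sigma)=\overline{\tr_a(\sigma)}$ at all pieces. Lemma
\ref{lem:capelli} provides $b\in I_k$ with $\tr_b=-p\,\tr_{a^\vee}\tr_a$ on
all representations of dimension $k$. At a piece of dimension $k$ we have
$p(\sigma)=0$, so $\dot\tr_b=-\dot p\,|\tr_a(\sigma)|^2$. This has the
required signs.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}

\begin{proof}
For each $z\in\K$ fix a list as in Lemma \ref{lem:pieces}, and let $k(z)$ be
the largest dimension in the list. Put $\K_k=\{z:k(z)\le k\}$, so that
$\K_0=\emptyset$ and $\K_{2rm}=\K$. Lemmas \ref{lem:capelli} and
\ref{lem:positive} give the following.
\begin{enumerate}
\item[(a)] If $k>k(z)$ and $b\in I_k$, then $D_z(b)=0$.
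\item[(b)] If $k=k(z)$, then some $b\in I_k$ has $D_z(b)>0$ and
$D_{z'}(b)\ge0$ for all $z'\in\K_k$.
\end{enumerate}
So $\K_k$ is the common zero set of the continuous functions
$z\mapsto D_z(b)$, where $b\in I_{k'}$ and $k'>k$. In particular $\K_k$ is
compact.

We construct by induction $b_k\in\PP$ with $\re D_z(b_k)>0$ on $\K_k$,
starting from $b_0=0$. Given $b_{k-1}$, the set
\[
\mathcal B=\{z\in\K_k:\re D_z(b_{k-1})\le0\}
\]
is compact, and $k(z)=k$ on it. By (b) and compactness, a finite sum $b'$ of
elements of $I_k$ satisfies $D_z(b')\ge0$ on $\K_k$ and $D_z(b')>0$ on
$\mathcal B$. Then $b_k=b_{k-1}+Mb'$ works for large $M$. Finally, let the
$\beta_w$ be the coefficients of the closed paths in $b_{2rm}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:deform}]
Take $\beta_w$ from Proposition \ref{prop:key} and $h(w)$ from Lemma
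\ref{lem:variation}. Let $h'=\sum_w\beta_wh(w)$ and $h=\frac12(h'-h'^*)$.
Then $h$ is skew-adjoint, and $\partial_hH_c$ is the self-adjoint part of
$\partial_{h'}H_c$. If $\varphi$ is a ground state for some
$c\in\CC(m,\kappa)$, then $(c,X)\in\K$ by \eqref{eq:fixed}. Hence
\begin{equation}\label{eq:gain}
\varphi(\partial_hH_c)=\re\sum_w\beta_wD_{c,X}(w)>0.
\end{equation}

Suppose that the theorem fails for this $h$. Then there are
$\e_j\downarrow0$, points $c^{(j)}\in\CC(m,\kappa)$, and states $\varphi_j$ on
$M_m(\C)\otimes\OO$ with $\varphi_j(\lambda^{\e_j}(H_{c^{(j)}}))\le0$. By
\eqref{eq:taylor} and Lemma \ref{lem:square},
\[
0\le\varphi_j(H_{c^{(j)}})\le O(\e_j),\qquad
\varphi_j(\partial_hH_{c^{(j)}})\le O(\e_j).
\]
Pass to a subsequence along which $c^{(j)}\to c$ and $\varphi_j\to\varphi$ in
the weak$^*$ topology. Then $\varphi$ is a ground state for $c$ and
$\varphi(\partial_hH_c)\le0$. This contradicts \eqref{eq:gain}.
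\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Strong convergence of $\{\rho_n\}$ gives an injective unital
$*$-homomorphism
\[
\iota:C^*_{\red}(\F)\to\prod_nM_{N_n}(\C)\Big/\bigoplus_nM_{N_n}(\C),\qquad
\lambda(g)\mapsto\{\rho_n(g)\}_n .
\]
Fix $j\ge1$, and apply Theorem \ref{thm:deform} with $m=j$ and
$\kappa=1-1/j$. Choose $\e>0$ small enough for its conclusion, and also so
that $\e\|h_i\|_{\ell^1}\le1/j$ for all $i$. Write $\rho_{n,j}=\rho_n^\e$ for
this choice of $h$ and $\e$. Then
\begin{equation}\label{eq:close}
\|\rho_{n,j}(x_i)-\rho_n(x_i)\|\le1/j .
\end{equation}
By compactness there is $\eta>0$ with $\lambda^\e(H_c)\ge\eta$ for all
$c\in\CC(j,1-1/j)$. The map $\iota$ sends $\lambda^\e(g)$ to
$\{\rho_{n,j}(g)\}_n$. So for each such $c$ we have
$\rho_{n,j}(H_c)\ge\eta/2$ for all large $n$. The maps $c\mapsto\pi(H_c)$ are
equicontinuous as $\pi$ ranges over all unitary representations. Using a
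finite net, we obtain $n_j$ such that
\begin{equation}\label{eq:stage}
\rho_{n,j}(H_c)\ge0\qquad\text{for all }n\ge n_j\text{ and all }
c\in\CC(j,1-1/j).
\end{equation}

We may assume that the $n_j$ increase. Put $\pi_n=\rho_{n,j}$ for
$n_j\le n<n_{j+1}$, and $\pi_n=\rho_n$ for $n<n_1$. By \eqref{eq:close},
$\|\pi_n(g)-\rho_n(g)\|\to0$ for all $g$. So $\{\pi_n\}$ converges strongly.

Now let $P$ be any matrix over $\C[\F]$. Apply Proposition
\ref{prop:reduction} to $Q=\|\lambda(P)\|^2-P^*P$ to get
$c\in\CC(m,\kappa)$. For all large $j$, padding $c$ with zeros gives an
element of $\CC(j,1-1/j)$, and $H_{c\oplus0}=H_c\oplus1$. By
\eqref{eq:stage}, $\pi_n(H_c)\ge0$ for all large $n$. For these $n$ we have
$\pi_n(Q)\ge0$, which is \eqref{eq:ram}.

The first assertion of the theorem follows by taking $\{\rho_n\}$ from
\cite{HT} or \cite{CM}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
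If $\lambda(Q)\ge0$, then applying \eqref{eq:ram} to $\|\lambda(Q)\|-Q$ shows
that $\pi_n(Q)\ge0$ for all large $n$. Pimsner and Voiculescu \cite{PV}
proved that $\Tr\otimes\tau$ takes integer values on the projections of
$M_m(C^*_{\red}(\F))$. This trace is faithful, so $\spec\lambda(P)$ has at
most $m$ components. Let $a_-$ and $a_+$ be its minimum and maximum. Part 1
follows by taking for $Q$ the polynomials $P-a_-$ and $a_+-P$, together with
$(P-a)(P-b)$ for each of the finitely many gaps $(a,b)$.

For Part 2, let $\F$ have finite index in $G$. For each matrix $P$ over
$\C[G]$ there is a matrix $P'$ over $\C[\F]$ such that
$(\mathrm{Ind}_\F^G\pi)(P)$ is unitarily equivalent to $\pi(P')$ for all
$\pi$. Also $\mathrm{Ind}_\F^G\lambda_\F\cong\lambda_G$. Strong convergence
extends to matrix coefficients, because $\iota$ is completely isometric along
every subsequence. So $\{\mathrm{Ind}_\F^G\pi_n\}$ is Ramanujan.
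\end{proof}

\section{Proof of Theorem \ref{thm:negative}}\label{sec:negative}

Write $\F_2=\langle x,y\rangle$, $|a|^2=a^*a$ and $\re a=\frac12(a+a^*)$. For
$\zeta_1,\zeta_2,\omega\in\T$ and $t\ge0$, define
\[
Q(t,\zeta_1,\zeta_2,\omega)\eqdf3t^{10}+|x-\zeta_1|^2|x-\zeta_2|^2
+t^9\re(\omega y)\ \in\C[\F_2].
\]

\begin{lem}\label{lem:hardy}
We have $\lambda(Q(t,\zeta_1,\zeta_2,\omega))\ge0$.
\end{lem}

\begin{proof}
This is clear for $t=0$ and for $t\ge1$, so let $0<t<1$. We omit $\lambda$
from the notation. Let $p$ be the spectral projection of $x$ for the set of
points of $\T$ within distance $t^2$ of $\zeta_1$ or $\zeta_2$. Then
$\tau(p)\le t^2$, and $b\eqdf|x-\zeta_1|^2|x-\zeta_2|^2$ satisfies
$b\ge t^8(1-p)$.

Let $e_\pm$ be the projection onto the span of the reduced words with first
letter $y^{\pm1}$. Then $y=e_+y+ye_-$. Also $e_\pm x^ke_\pm=0$ for $k\ne0$,
so $e_\pm pe_\pm=\tau(p)e_\pm$. Hence
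$\|pyp\|\le\|pe_+\|+\|e_-p\|\le2t$. For $f\in\ell^2(\F_2)$ it follows that
\begin{align*}
|\langle yf,f\rangle|&\le2t\|f\|^2+2\|f\|\,\|(1-p)f\|\\
&\le3t\|f\|^2+t^{-1}\|(1-p)f\|^2\le3t\|f\|^2+t^{-9}\langle bf,f\rangle .
\end{align*}
Multiplying by $t^9$ proves the lemma.
\end{proof}

\begin{lem}\label{lem:violate}
Let $\pi$ be a unitary representation of $\F_2$. Suppose that $\pi(x)$ has
eigenvectors $v_1,v_2$, with eigenvalues $\zeta_1,\zeta_2$, such that
$\langle\pi(y)v_1,v_2\rangle\ne0$. Then there is $\omega\in\{\pm1,\pm i\}$
such that $\pi(Q(t,\zeta_1,\zeta_2,\omega))$ is not positive for any
sufficiently small $t>0$.
\end{lem}

\begin{proof}
The compression of $\pi(y)$ to the span of $v_1$ and $v_2$ is non-zero. So
this span contains a unit vector $v$ with $\langle\pi(y)v,v\rangle\ne0$.
Choose $\omega$ with $\re(\omega\langle\pi(y)v,v\rangle)=-\gamma<0$. Then
$\langle\pi(Q)v,v\rangle=t^9(3t-\gamma)$.
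\end{proof}

Suppose that $\lambda(Q)\ge0$ and that $\pi(Q)$ is not positive. Then
$P=\|\lambda(Q)\|-Q$ satisfies $\|\pi(P)\|>\|\lambda(P)\|$. So in both proofs
below it is enough to find such a $Q$.

\begin{proof}[Proof of Proposition \ref{prop:nonuniform}]
Take $x=x_1$ and $y=x_2$. Since $\pi(y)\ne0$, it has a non-zero entry in an
orthonormal eigenbasis of $\pi(x)$. Now apply Lemmas \ref{lem:hardy} and
\ref{lem:violate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:negative}]
The regular representation of $G$ restricts to a multiple of the regular
representation of any subgroup. So we may assume that
$G=\F_2\times\langle u\rangle$, with $u$ of infinite order. For
$\zeta=(\zeta_0,\zeta_1,\zeta_2)\in\T^3$, let $Q_{\zeta,\omega}\in\C[G]$ be
obtained by substituting the central element $|u-\zeta_0|^2$ for $t$ in
$Q(t,\zeta_1,\zeta_2,\omega)$. Lemma \ref{lem:hardy} and the Fourier
transform in $u$ show that $\lambda(Q_{\zeta,\omega})\ge0$.

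Let $\Omega_k$ be the set of $\zeta\in\T^3$ such that
$\pi_n(Q_{\zeta,\omega})$ fails to be positive for some $n\ge k$ and some
$\omega\in\{\pm1,\pm i\}$. This set is open. We claim that it is dense.

Let $J_0,J_1,J_2\subset\T$ be non-empty open arcs, and let $f_j$ be a
non-zero continuous function supported in $J_j$. In the regular
representation, the operator $f_2(x)\,y\,f_1(x)f_0(u)$ sends $\delta_1$ to a
vector of norm $\prod_j\|f_j\|_{L^2(\T)}>0$. By strong convergence and
uniform approximation of the $f_j$ by trigonometric polynomials, the
corresponding operator in $\pi_n$ is non-zero for some $n\ge k$. Hence
$\pi_n(u)$ has an eigenspace, with eigenvalue $\zeta'\in J_0$, on which
$\F_2$ acts as in Lemma \ref{lem:violate} with $\zeta_1\in J_1$ and
$\zeta_2\in J_2$. On this eigenspace $|u-\zeta_0|^2$ is the scalar
$|\zeta'-\zeta_0|^2$. If $\zeta_0\in J_0$ is close enough to $\zeta'$ but
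different from it, Lemma \ref{lem:violate} shows that
$(\zeta_0,\zeta_1,\zeta_2)\in\Omega_k$. This proves the claim.

By the Baire category theorem there is $\zeta\in\bigcap_k\Omega_k$. For one
of the four values of $\omega$, the operator $\pi_n(Q_{\zeta,\omega})$ then
fails to be positive for infinitely many $n$.
\end{proof}

\end{document}
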